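# A short proof of the resolvent criterion for nonsymmetric tridiagonal operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aptekarev, Kaliaguine and Van Assche characterized the resolvent set of a bounded tridiagonal operator by the geometric decay of products of Padé denominators and remainders. We give a short proof of their theorem, with explicit constants, which uses only the three-term recurrence and the triangle inequality in $\ell^2$. No theorem on inverses of band matrices is needed.

## 1. Introduction

Let $\{g_n\}_0^\infty$ be the standard orthonormal basis of $\ell^2$, and let $A$ be a bounded operator whose matrix in this basis is

$$
A=\begin{pmatrix}
\beta_0&\gamma_0&0&\cdots\\
\alpha_1&\beta_1&\gamma_1&\ddots\\
0&\alpha_2&\beta_2&\ddots\\
\vdots&\ddots&\ddots&\ddots
\end{pmatrix},
\tag{1}
$$

with complex entries and with all $\alpha_k,\gamma_k$ different from zero. We write $\Omega(A)$ for the resolvent set, and on this set we put $R(\lambda)=(\lambda I-A)^{-1}$ and $\phi(\lambda)=(R(\lambda)g_0,g_0)$. Further, let

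$$
a_n=\alpha_n\gamma_{n-1},\qquad c_n=\alpha_1\cdots\alpha_n,\qquad d_n=\gamma_0\cdots\gamma_{n-1},\qquad h_n=1/|d_n|,
$$

where empty products equal $1$. Thus $c_nd_n=a_1\cdots a_n$. The continued fraction attached to $A$ is

$$
\frac{1|}{|\lambda-\beta_0}-\frac{a_1|}{|\lambda-\beta_1}-\frac{a_2|}{|\lambda-\beta_2}-\cdots .
$$

Its convergents $\pi_n=P_n/Q_n$ are the diagonal Padé approximants of $\phi$ at infinity. Their numerators and denominators are the solutions of

$$
Y_{n+1}=(\lambda-\beta_n)Y_n-a_nY_{n-1},\qquad n\ge1,
\tag{2}
$$

with $P_0=0$, $P_1=1$ and $Q_0=1$, $Q_1=\lambda-\beta_0$. Terms containing the index $-1$ will always be omitted, so that $Q_n$ satisfies (2) for $n=0$ as well.

The main theorem of Aptekarev, Kaliaguine and Van Assche [2], which is **theorem 1** below, describes $\Omega(A)$ through these polynomials. Their proof builds the inverse matrix by induction on its columns and estimates the bilinear forms of its two triangular parts. For the necessity it quotes the decay theorem of Demko, Moss and Smith [8], whose proof rests on a reduction to positive definite matrices, spectral theory, and polynomial approximation of $1/x$.

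The criterion was slightly improved in [4]. The shortest treatment we know is that of Beckermann, Derevyagin and Zhedanov [3, §2.2]. They verify the classical formula for the inverse (compare [13, §§60–61]) directly, but still refer to [2] for its boundedness and to [8] for its decay. The extensions in [9] and [11] also rely on [8].

We too verify the formula directly. The decay then comes from one inequality: to estimate the $m$th entry of a column, we damp the column geometrically on both sides of $m$ and apply $\|x\|\le\|R(\lambda)\|\,\|(\lambda I-A)x\|$ to the damped vector. Exponential weights are a known device, going back to Combes and Thomas [6] and Agmon [1] (see also [12]), and other elementary approaches to band matrices can be found in [5], [7]. Our contribution is only the resulting short proof of the criterion. In the usual form of the weight method [10, Theorem 11.2], one conjugates the operator by an unbounded weight and inverts the result by a Neumann series. Here a bounded weight acts on a single vector, so that there is no second operator to invert, no truncation and no iteration.

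The other theorem of [2] follows in a few lines, in a quantitative form.

**Theorem 2.** *Let $A$ be bounded and $\lambda\in\Omega(A)$. Then a subsequence of $\pi_n(\lambda)$, containing at least one of any two consecutive terms, tends to $\phi(\lambda)$ geometrically.*

Section 2 contains the statement and the complete proof of theorem 1. The consequences for Padé approximants are drawn in section 3.

## 2. Analysis of the resolvent set

Fix complex numbers $\lambda$ and $s$ (the latter is called $\gamma$ in [2]). All polynomials are evaluated at $\lambda$, and we put

$$
T=\lambda I-A,\qquad r_n=sQ_n-P_n,\qquad L=\sup_{k\ge0}\max(|\alpha_{k+1}|,|\gamma_k|).
$$

Note that $0<L\le\|A\|$. The matrix $T$ acts on every sequence $y$, square summable or not, by

$$
(Ty)_j=(\lambda-\beta_j)y_j-\alpha_jy_{j-1}-\gamma_jy_{j+1}.
\tag{3}
$$

Let $G$ be the matrix with entries

$$
G_{m,n}=\frac{Q_{\min(m,n)}\,r_{\max(m,n)}}{d_m\,c_n},\qquad m,n\ge0,
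\tag{4}
$$

and let $z^{(n)}=(G_{m,n})_{m\ge0}$ be its $n$th column.

**Proposition 1.** *For every $n\ge0$ we have $Tz^{(n)}=g_n$.*

*Proof.* Put $Y_m=r_nQ_m$ for $m\le n$ and $Y_m=Q_nr_m$ for $m\ge n$. By (3) and (4),

$$
d_mc_n\,(Tz^{(n)})_m=(\lambda-\beta_m)Y_m-a_mY_{m-1}-Y_{m+1}.
$$

By (2), the right side vanishes for $m\ne n$, and for $m=n$ it equals $W_n=Q_{n+1}r_n-Q_nr_{n+1}$. Now $W_0=1$, and (2) gives $W_n=a_nW_{n-1}$. Hence

$$
Q_{n+1}r_n-Q_nr_{n+1}=d_nc_n,
\tag{5}
$$

so that $(Tz^{(n)})_n=1$. ∎

**Proposition 2.** *Let $\lambda\in\Omega(A)$, and put*

$$
M=\|R(\lambda)\|,\qquad q=\frac{4LM}{1+4LM}.
\tag{6}
$$

*If $z\in\ell^2$ and $Tz=g_n$, then $|z_m|\le2Mq^{|m-n|}$ for every $m\ge0$.*

*Proof.* Fix $m$, and let $x_j=w_jz_j$ with $w_j=q^{|j-m|}$. Then $x\in\ell^2$ and $x_m=z_m$. By (3),

$$
(Tx)_j=w_j(Tz)_j+\alpha_j\Big(\frac{w_j}{w_{j-1}}-1\Big)x_{j-1}+\gamma_j\Big(\frac{w_j}{w_{j+1}}-1\Big)x_{j+1}.
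\tag{7}
$$

Each ratio of weights is $q$ or $1/q$, so the coefficients of $x_{j-1}$ and $x_{j+1}$ have modulus at most $L(1/q-1)=1/(4M)$. Since $Tz=g_n$, the triangle inequality gives

$$
\|x\|\le M\|Tx\|\le Mw_n+\tfrac12\|x\|.
$$

Therefore $|z_m|\le\|x\|\le2Mw_n=2Mq^{|m-n|}$. ∎

**Theorem 1** (Aptekarev, Kaliaguine and Van Assche). *Let $A$ be bounded. Assume that $\lambda$ is not an eigenvalue of $A$, and that $s$ is such that*

$$
\sum_{n=0}^\infty|r_n|^2h_n^2<\infty .
\tag{8}
$$

*In order that $\lambda\in\Omega(A)$, it is necessary and sufficient that, for some $C>0$ and $0<q<1$,*

$$
\Big|\frac{Q_nr_m}{a_1\cdots a_n}\Big|\frac{h_m}{h_n}\le Cq^{m-n}\quad(n\le m),
\qquad
\Big|\frac{Q_mr_n}{a_1\cdots a_n}\Big|\frac{h_m}{h_n}\le Cq^{n-m}\quad(n\ge m).
\tag{9}
$$

*Proof.* Since $a_1\cdots a_n=c_nd_n$ and $h_n=1/|d_n|$, the inequalities (9) say precisely that

$$
|G_{m,n}|\le Cq^{|m-n|},\qquad m,n\ge0.
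$$

Let $\lambda\in\Omega(A)$. For $m\ge n$ we have $|G_{m,n}|=|Q_n/c_n|\,|r_m|h_m$, so $z^{(n)}\in\ell^2$ by (8). Propositions 1 and 2 now give (9), with $C=2M$ and with $q$ as in (6).

Conversely, assume (9). For $k\in\mathbb Z$, the $k$th diagonal of $G$ is a weighted shift of norm at most $Cq^{|k|}$. These norms are summable, so $G$ is a bounded operator, and $TG=I$ by proposition 1. Then $T(GT-I)=0$, and since $T$ is injective, $GT=I$. Thus $\lambda\in\Omega(A)$. ∎

## 3. Consequences for Padé approximants

We first identify $r_n$ with the Padé remainder $Q_n\phi-P_n$. At the same time we remove the assumptions on $\lambda$ and $s$ from theorem 1. This gives the improved criterion of [4], in the form in which it is stated in [3, §2.2].

**Corollary 1.** *Let $A$ be bounded. Then $\lambda\in\Omega(A)$ if and only if (9) holds for some $s\in\mathbb C$, $C>0$ and $0<q<1$. In that case $s=\phi(\lambda)$, and one may take $C=2M$ and $q$ as in (6).*

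*Proof.* Let $\lambda\in\Omega(A)$ and take $s=\phi(\lambda)$. Both $z^{(0)}$ and $R(\lambda)g_0$ solve $Ty=g_0$ with $y_0=s$. As no $\gamma_j$ vanishes, they coincide. Hence $z^{(0)}\in\ell^2$, which is (8), and theorem 1 applies with the constants found in its proof.

Conversely, (9) implies as before that $G$ is bounded and $TG=I$. Transposing $A$ interchanges $c_n$ and $d_n$ and leaves $Q_n$ and $r_n$ unchanged, so it transposes $G$. Proposition 1, applied to the transpose of $A$, therefore gives $GT=I$. Thus $G=R(\lambda)$ and $s=G_{0,0}=\phi(\lambda)$. ∎

From now on $\lambda\in\Omega(A)$, $s=\phi(\lambda)$, and $M$ and $q$ are given by (6). The next two arguments follow [2] and [3], with the constants made explicit.

**Corollary 2.** *For every $n\ge0$,*

$$
\max\big(|Q_n|h_n,\ |Q_{n+1}|h_{n+1}\big)\ge\frac{q^{-n}}{4LM}.
$$

*Proof.* Dividing (5) by $d_nc_n$ gives

$$
1=\gamma_nG_{0,n}\frac{Q_{n+1}}{d_{n+1}}-\alpha_{n+1}G_{0,n+1}\frac{Q_n}{d_n}.
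$$

By corollary 1, both $|\gamma_nG_{0,n}|$ and $|\alpha_{n+1}G_{0,n+1}|$ are at most $2LMq^n$. ∎

We can now prove the precise form of the result announced in the introduction.

**Theorem 2.** *Let $A$ be bounded and $\lambda\in\Omega(A)$. For every $n\ge0$ there is $k\in\{n,n+1\}$ such that $Q_k(\lambda)\ne0$ and*

$$
|\phi(\lambda)-\pi_k(\lambda)|\le8LM^2q^{2n}.
$$

*Proof.* Choose $k$ to attain the maximum in corollary 2. Then $Q_k\neq0$, and

$$
|\phi(\lambda)-\pi_k(\lambda)|=\Big|\frac{r_k}{Q_k}\Big|=\frac{|G_{k,0}|}{|Q_k|h_k}\le2Mq^n\cdot4LMq^n.\qquad∎
$$

**Remark 1:** The value of $q$ in (6) was chosen for brevity. In fact (9) holds for every $q\in(0,1)$ such that

$$
\theta:=LM\,(1/q-q)<1,
\tag{10}
$$

with $C=M/(1-\theta)$. To see this, keep $w_j=q^{|j-m|}$ for $j$ between $m$ and $n$ in the proof of proposition 2, and continue $w$ by its end values on either side. This weight is bounded and monotone. Hence one of the two families of coefficients in (7) is bounded by $L(1-q)$ and the other by $L(1/q-1)$, and we obtain $\|x\|\le Mw_n+\theta\|x\|$.

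**Remark 2:** The threshold in (10) is sharp for every value of $LM$. Take $\alpha_k=\gamma_k=1$, $\beta_k=0$ and $\lambda=i(1/\rho-\rho)$ with $0<\rho<1$. Then $A$ is selfadjoint with spectrum $[-2,2]$, so $L=1$, $M=1/|\lambda|$, and (10) reads $q>\rho$. On the other hand, the square summable sequence $y_m=(-i\rho)^{m+1}$ solves $Ty=g_0$. Thus $|G_{m,0}|=\rho^{m+1}$, and (9) fails for every $q<\rho$.
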